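# Theorems on the Evolution of the CKM Matrix beyond the Hierarchy Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the renormalization group evolution of quark mixing in the standard model, the two Higgs doublet model and the minimal supersymmetric standard model. The quark masses are arbitrary but nondegenerate, the mixing is arbitrary but CP violating, and $\tan\beta$ is unrestricted. Our variables are four mass weighted sums of the cotangents of the unitarity angles. We prove the following: 1. at one loop all four sums follow exactly, by quadratures, from a single function of energy; 2. one of them defines an angle $\hat\alpha$, equal to the unitarity angle $\alpha$ up to mass corrections, which at one loop increases strictly with energy; 3. at every loop order the corrections to the evolution of $\hat\alpha$ obey a bound that is uniform in the masses and mixings. For the observed hierarchy and small $\tan\beta$ we then show that, at every loop order, the CKM matrix stays on the one parameter curve of the top dominance approximation with a relative error of order $\lambda^8$, where $\lambda\approx0.22$. This exponent is optimal.

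## I. Introduction

Kielanowski, Juárez and Mora [1] solved the one loop Renormalization Group Equations (RGE) for the quark Yukawa couplings under the assumption that the top quark dominates. They treated the Standard Model (SM), the type II Double Higgs Model (DHM) and the Minimal Supersymmetric Standard Model (MSSM). They found that the Cabibbo-Kobayashi-Maskawa (CKM) matrix depends on the energy through one function, and they estimated the next corrections to be of order $\lambda^5$.

The exact one loop equations for the CKM matrix [2] are strongly nonlinear, and analytical work on them has relied on the hierarchy. Barger, Berger and Ohmann [3] argued that, to leading order in the hierarchy, the small elements scale by a common factor at any loop order. Further approximate solutions are given in Ref. [4]. The angle $\alpha$ is constant at one loop for any $\tan\beta$ when the squared mass ratios are neglected [5], and the unitarity triangle keeps its shape at two loops up to $O(\lambda^4)$ [6]. Recent applications [7,8] use this stability.

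Fewer results are free of such approximations. The Jarlskog determinant evolves multiplicatively [9]. Harrison, Krishnan and Scott [10] found two exact one loop invariants of the SM, but none in the DHM or the MSSM. The RGE have also been written for flavor invariants [10,11], and the fixed points of the CKM flow have been studied [12].

Our main result is an exact form of the one function theorem of Ref. [1], valid in all three models without any hierarchy. It replaces the approximate constancy of $\alpha$ by an exact monotonicity law, whose corrections we bound at every loop order. For the observed hierarchy and small $\tan\beta$ we also reduce the error of the original one function description to $\lambda^8$, at every loop order.

Section II introduces the variables. In Section III we solve the one loop equations for them and compute the higher order corrections. Section IV contains the theorems, Section V applies them to the observed CKM matrix, and Section VI gives the conclusions.

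## II. Quark Yukawa Couplings and Unitarity Angles

Let $\ell=1/(4\pi)^2$ and $t=\ell\ln(E/E_0)$. A prime denotes $d/dt$ and a superscript $0$ denotes the value at $t=0$. We write

$$A=y_uy_u^\dagger,\quad B=y_dy_d^\dagger,\quad R=A^{-1},\quad S=B^{-1},\quad T_u=\mathrm{Tr}A,\quad T_d=\mathrm{Tr}B .$$

The RGE $y_{u,d}'=\Gamma_{u,d}\,y_{u,d}$ give

$$A'=\Gamma_uA+A\Gamma_u^\dagger,\qquad B'=\Gamma_dB+B\Gamma_d^\dagger, \tag{1}$$

$$\Gamma_u=\gamma_u+aA+cB+O(\ell),\qquad \Gamma_d=\gamma_d+aB+cA+O(\ell). \tag{2}$$

The constants $a,c$ and the real, flavor blind functions $\gamma_{u,d}$ are listed in the Appendix. In all three models $a>0$ and $a>c$. We omit neutrino Yukawa couplings.

A *word* is a product of factors $A$ and $B$. In a mass independent scheme, flavor covariance implies that at any finite loop order $\Gamma_{u,d}$ is a finite sum of terms, each a word times a product of traces of words. The coefficients are polynomials in the other couplings. They are real because the Yukawa matrices are the only source of CP violation. Our all order results use nothing else about the higher loops.

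Let $0<x_1<x_2<x_3$ and $0<z_1<z_2<z_3$ be the eigenvalues of $A$ and $B$, so that $x_3=y_t^2$ and $z_3=y_b^2$. In the *up basis* $A=\mathrm{Diag}(x)$ and $B=V\,\mathrm{Diag}(z)V^\dagger$, where $V$ is the CKM matrix. In the *down basis* $B$ is diagonal. We take the Jarlskog invariant $J$ to be positive; the case $J<0$ follows by complex conjugation.

For cyclic triples $(m,i,j)$ and $(n,k,l)$ define

$$\Pi_{mn}=V_{ik}V_{jl}V_{il}^*V_{jk}^*,\qquad \mathrm{Im}\,\Pi_{mn}=J,\qquad \cot\Phi_{mn}=-\mathrm{Re}\,\Pi_{mn}/J . \tag{3}$$

The $\Phi_{mn}\in(0,\pi)$ are the nine unitarity angles, and $\alpha=\Phi_{22}$. Each row and column of $\Phi$ sums to $\pi$, and the four independent angles determine $V$ up to rephasing [13].

With $\Delta_u=(x_3-x_2)(x_3-x_1)(x_2-x_1)$, and $\Delta_d$ defined likewise, our variables are

$$M_{rs}=\sum_{m,n}p_mx_m^r\,q_nz_n^s\cot\Phi_{mn},\qquad p_m=\frac{x_m(x_i-x_j)^2}{\Delta_u},\quad q_n=\frac{z_n(z_k-z_l)^2}{\Delta_d}. \tag{4}$$

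The exchange $(A,B)\to(B^*,A^*)$ transposes $V$ and interchanges $M_{rs}$ and $M_{sr}$. We call the image of a formula under this exchange its *mirror*.

These sums have a simple matrix form. Put $c_i=V_{ik}^*V_{il}$. Then $\sum_ic_i=0$ and $c_ic_j^*=\Pi_{mn}^*$, so for real $f_i,g_i$

$$\mathrm{Re}\Big[\Big(\sum_if_ic_i\Big)\Big(\sum_ig_ic_i\Big)^*\Big]=J\sum_m(f_i-f_j)(g_i-g_j)\cot\Phi_{mn}. \tag{5}$$

In the down basis $A_{kl}=\sum_ix_ic_i$ and $R_{kl}=\sum_ic_i/x_i$. Define $\Lambda_{kl}=A_{kl}R_{lk}$ and $\mathcal J=J\Delta_u/\det A$. Direct evaluation gives $\mathrm{Im}\,\Lambda_{kl}=-\mathcal J$, and Eq. (5) gives

$$\sum_mp_mx_m^r\cot\Phi_{mn}=\frac1{\mathcal J}\times\begin{cases}-\mathrm{Re}\,\Lambda_{kl},&r=0,\\ \det A\,|R_{kl}|^2,&r=1,\\ |A_{kl}|^2/\det A,&r=-1.\end{cases} \tag{6}$$

The quantities $U_n=q_n\det A\,|R_{kl}|^2/\mathcal J$ and $F_n=q_n|A_{kl}|^2/\mathcal J$ are positive, and

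$$M_{1s}=\sum_nz_n^sU_n,\qquad F_u\equiv\det A\;M_{-1,0}=\sum_nF_n . \tag{7}$$

We denote the mirror of $F_u$ by $F_d$. By Eq. (7) and its mirror, $M_{10}$, $M_{01}$ and $M_{11}$ are positive, with $M_{11}\le T_dM_{10}$ and $M_{11}\le T_uM_{01}$.

Finally, $\mathrm{Tr}(ABRS)-3=\sum_{k,l}\Lambda_{kl}(z_l/z_k-1)$, which gives

$$\mathrm{Tr}(ABA^{-1}B^{-1})-3=I\,(i-M_{00}),\qquad I=\frac{J\Delta_u\Delta_d}{\det A\,\det B}. \tag{8}$$

We define $\hat\alpha\in(0,\pi)$ by $\cot\hat\alpha=M_{00}$. Thus $\pi-\hat\alpha$ is the phase of the left hand side of Eq. (8).

The observed hierarchy will be used only where this is stated. It means, as $\lambda\to0$,

$$\begin{gathered}x_3\asymp1,\quad z_3=O(1),\quad \frac{x_1}{x_2}\asymp\frac{x_2}{x_3}\asymp\lambda^8,\quad \frac{z_1}{z_2}\asymp\frac{z_2}{z_3}\asymp\lambda^4,\\ |V_{us}|\asymp\lambda,\quad |V_{cb}|\asymp\lambda^2,\quad |V_{ub}|\asymp\lambda^3,\quad J\asymp\lambda^6 .\end{gathered} \tag{9}$$

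Here $\asymp$ means that the ratio of the two sides is bounded above and below. We put $\epsilon=\lambda^8+\lambda^4z_3$. In the SM, and at small $\tan\beta$, $z_3=O(\lambda^4)$ and $\epsilon\asymp\lambda^8$.

## III. Solution of the Renormalization Group Equations

### A. The evolution of $M_{rs}$ from one loop RGE

At one loop $A'=2\gamma_uA+2aA^2+c\{A,B\}$. We compute the effect of each term with $B$ held fixed, and then add the mirror terms.

The first term rescales the $x_m$ and contributes $2r\gamma_uM_{rs}$ to $M_{rs}'$.

The variation $\delta A=A^2$ leaves $V$ fixed and has $\delta x_m=x_m^2$. Hence $\delta\ln\Delta_u=2T_u$ and $\delta\ln p_m=x_m+2(x_i+x_j)-2T_u=-x_m$. In particular $p_mx_m$ does not change, so

$$\delta M_{0s}=-M_{1s},\qquad \delta M_{1s}=0,\qquad \delta I=T_uI . \tag{10}$$

The variation $\delta A=\{A,B\}$ reads, in the down basis,

$$\delta A_{kl}=(z_k+z_l)A_{kl},\qquad \delta R_{kl}=-(z_k+z_l)R_{kl},\qquad \delta\ln\det A=2T_d .$$

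It leaves every $\Lambda_{kl}$, and hence $\mathcal J$, unchanged, while $\delta U_n=2z_nU_n$. Therefore

$$\delta M_{0s}=0,\qquad \delta M_{1s}=2M_{1,s+1},\qquad \delta I=0 . \tag{11}$$

The invariance of a group commutator under a flow of this kind is familiar from Goldman's twist flows [14], and $\Lambda$ is known in control theory as the relative gain array [15].

Adding all the terms, we obtain without approximation

$$\begin{aligned}M_{00}'&=-2a\,(M_{10}+M_{01}),\\ M_{10}'&=2\gamma_uM_{10}-2(a-c)M_{11},\\ M_{01}'&=2\gamma_dM_{01}-2(a-c)M_{11},\\ M_{11}'&=2(\gamma_u+\gamma_d)M_{11}+2c\,(M_{21}+M_{12}).\end{aligned} \tag{12}$$

We also obtain $I'=2a(T_u+T_d)I$, which is the known law for the Jarlskog determinant [9]. Since $\det A$ and $\det B$ evolve multiplicatively too, the masses stay nonzero and distinct and $J$ stays positive for as long as the couplings are finite.

Define

$$\rho_{u,d}=\exp\Big(2\int_0^t\gamma_{u,d}\,d\tau\Big),\qquad h=\exp\Big(c\int_0^t\frac{M_{21}+M_{12}}{M_{11}}\,d\tau\Big). \tag{13}$$

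Integrating Eqs. (12) from the last line upwards gives

$$\begin{aligned}M_{11}&=\rho_u\rho_d\,h^2M_{11}^0,\\ M_{10}&=\rho_u\Big[M_{10}^0-2(a-c)M_{11}^0\int_0^t\rho_dh^2\,d\tau\Big],\\ M_{01}&=\rho_d\Big[M_{01}^0-2(a-c)M_{11}^0\int_0^t\rho_uh^2\,d\tau\Big],\\ M_{00}&=M_{00}^0-2a\int_0^t(M_{10}+M_{01})\,d\tau .\end{aligned} \tag{14}$$

### B. Higher order corrections to the evolution of $\hat\alpha$

Let $\Gamma$ be any one term of $\Gamma_u$. We compute the change of $M_{00}$ under $\delta A=\Gamma A+A\Gamma^\dagger$, $\delta B=0$. We work in the down basis, and $(k,l,n)$ now denotes any ordering of $(1,2,3)$.

*The form of $\Gamma$.* Fix $l$. Let $v=(A_{kl},A_{nl})^T$ and $P=vv^\dagger$, and let $\hat A,\hat B$ be the $2\times2$ blocks of $A,B$ with indices $k,n$. Split every index sum in $\Gamma$ into $l$ and $\{k,n\}$. The column $(\Gamma_{kl},\Gamma_{nl})^T$ becomes a sum of vectors $Yv$, multiplied by real numbers, by traces $\mathrm{Tr}\,Y_1$ and by factors $v^\dagger Y_2v$. Here the $Y$'s are words in $\hat A,\hat B$. Factors of the last type can be absorbed by using $(v^\dagger Y_2v)Yv=YPY_2v$.

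For hermitian $2\times2$ matrices $H,G$ the identity

$$HG+GH=H\,\mathrm{Tr}G+G\,\mathrm{Tr}H+\mathrm{Tr}(HG)-\mathrm{Tr}H\,\mathrm{Tr}G$$

has real coefficients. It reduces every word in $\hat B,\hat A,P$ to a real combination of ordered products of these matrices, with each occurring at most once. It also shows that the traces $\mathrm{Tr}\,Y_1$ are real. Now $Pv=|v|^2v$, and $(\hat A-\mathrm{Tr}\hat A)v=\det A\,(R_{kl},R_{nl})^T$. Hence for $k\ne l$

$$\Gamma_{kl}=a_{kl}A_{kl}+b_{kl}\det A\,R_{kl},\qquad a_{kl}=\mu_l+\tilde\mu_lz_k,\quad b_{kl}=\nu_l+\tilde\nu_lz_k . \tag{15}$$

The coefficients $\mu_l,\tilde\mu_l,\nu_l,\tilde\nu_l$ are real polynomials in the couplings. They remain bounded when masses vanish or become degenerate.

*Elementary variations.* We have $\delta R=-R\Gamma-\Gamma^\dagger R$, so the diagonal part of $\Gamma$ does not change $\Lambda$. Let $e_{kl}$ be a matrix unit. For $\Gamma=A_{kl}e_{kl}$, the identities $\det A\,R_{kn}=A_{kl}A_{ln}-A_{kn}A_{ll}$ and $(RA)_{nl}=0$ give

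$$\begin{aligned}\delta\Lambda_{kl}&=A_{ll}\Lambda_{kl}-|A_{kl}|^2R_{kk},\\ \delta\Lambda_{kn}&=A_{ll}\Lambda_{kn}+\det A\,|R_{kn}|^2,\\ \delta\Lambda_{ln}&=A_{ll}\Lambda_{ln}+|A_{ln}|^2R_{nn}.\end{aligned} \tag{16}$$

For $\Gamma=R_{kl}e_{kl}$, the identities $A_{nl}/\det A=R_{nk}R_{kl}-R_{nl}R_{kk}$ and $(RA)_{kn}=0$ give

$$\begin{aligned}\delta\Lambda_{kl}&=-R_{kk}\Lambda_{kl}+A_{ll}|R_{kl}|^2,\\ \delta\Lambda_{kn}&=-R_{kk}\Lambda_{kn}-A_{nn}|R_{kn}|^2,\\ \delta\Lambda_{ln}&=-R_{kk}\Lambda_{ln}-|A_{ln}|^2/\det A .\end{aligned} \tag{17}$$

In each case the first terms are a common real rescaling, which cancels in $\mathrm{Re}\,\Lambda/\mathcal J$. The remaining terms are real. Summing over the six orderings, we find

$$-\delta M_{00}=\sum_{(k,l,n)}\Big[a_{kl}\big(F_kR_{nn}-F_nR_{kk}+U_l\big)+b_{kl}\big(A_{ll}U_n-A_{nn}U_l-F_k\big)\Big]. \tag{18}$$

*The terms containing $R_{kk}$ and $R_{nn}$.* For fixed $l$ they add up to $\tilde\mu_l(z_n-z_k)(F_nR_{kk}-F_kR_{nn})$. Put $K=[A,B]$ and $\tilde K=SKS=[S,A]$, and define the nonnegative numbers

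$$X_l=\frac{\det B}{I}(\tilde K^\dagger R\tilde K)_{ll},\qquad W_l=\frac{(K^\dagger RK)_{ll}}{z_lI}.$$

We have $K_{kl}=(z_l-z_k)A_{kl}$ and $F_n=|K_{kl}|^2/(z_kz_lI)$. The terms containing $R_{kn}$ cancel in $X_l-W_l$, which leaves

$$X_l-W_l=(z_n-z_k)(F_nR_{kk}-F_kR_{nn}).$$

Evaluating the trace in the up basis and using the mirror of Eq. (7) gives $\sum_lX_l=T_uM_{01}-M_{11}$. The other sum is

$$W\equiv\sum_lW_l=\mathrm{Tr}(RKSK^\dagger)/I ,$$

which equals its own mirror. The result, exact for a term of any loop order, is

$$-\delta M_{00}=\sum_l\tilde\mu_l(X_l-W_l)+\sum_{(k,l,n)}\Big[a_{kl}U_l+b_{kl}\big(A_{ll}U_n-A_{nn}U_l-F_k\big)\Big]. \tag{19}$$

For the words that occur through two loops, Eq. (19) gives the following.

| $\Gamma$ | $-\delta M_{00}$ |
|---|---|
| $1,\ B,\ B^2$ | $0$ |
| $A$ | $2M_{10}$ |
| $A^2$ | $2T_uM_{10}-2F_u$ |
| $AB$ | $2M_{11}$ |
| $BA$ | $T_dM_{10}+T_uM_{01}-2M_{11}-W$ |

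### C. Higher order corrections for hierarchical couplings

In this subsection we assume Eq. (9) and work in the running up basis. Put $w=(\lambda^3,\lambda^2,1)$ and $D=\mathrm{Diag}(w)$. We use a triangular parametrization (compare Ref. [16]),

$$B=N\,\mathrm{Diag}(\sigma)N^\dagger,$$

where $N$ is upper triangular with unit diagonal. The formulas $\sigma_3=B_{33}$, $N_{i3}=B_{i3}/B_{33}$, $\sigma_1=1/S_{11}$ and $N_{12}=-S_{12}/S_{11}$ show that $\sigma_i\asymp z_i$, and that $|N_{ij}|\asymp w_i/w_j$ for $i<j$.

In this basis $B'=GB+BG^\dagger$ with $G=\Gamma_d-\Omega$. The rotation $\Omega$ keeps $A$ diagonal:

$$\Omega_{ij}=\frac{x_j(\Gamma_u)_{ij}+x_i(\Gamma_u)_{ji}^*}{x_j-x_i}\quad(i\ne j),\qquad\Omega_{ii}=0 .$$

A polynomial in $A$ alone is diagonal, and its first two entries differ by $O(\lambda^8)$. Since $B_{ij}=O(z_3w_iw_j)$, every word $Y$ containing $B$ has $Y_{ij}=O(z_3w_iw_j)$. For $i=1,2$ such a word also satisfies

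$$Y_{i3}=\kappa B_{i3}+O(\epsilon w_i),$$

with a bounded $\kappa$ that does not depend on $i$. Indeed, if $Y$ begins with $A$, then $Y_{i3}$ contains the factor $x_i=O(\lambda^8)$ and we take $\kappa=0$. If $Y=B\tilde Y$, we take $\kappa=\tilde Y_{33}$, and the remainder is $\sum_{j\le2}B_{ij}\tilde Y_{j3}=O(z_3\lambda^4w_i)$.

Also $\Omega_{ij}=O(z_3w_iw_j)$ and $\Omega_{i3}=(\Gamma_u)_{i3}+O(\lambda^8w_i)$. Together these estimates give

$$G=G_0+G_1e_{33}+G_2\,\sigma_3Ne_{33}+G_3,\qquad D^{-1}G_3D=O(\epsilon), \tag{20}$$

where $G_0,G_1,G_2$ are bounded scalars. With $\Psi=N^{-1}GN$, the equation for $B$ becomes

$$(N^{-1}N')_{ij}=\Psi_{ij}+\Psi_{ji}^*\,\sigma_i/\sigma_j\quad(i<j),\qquad(\ln\sigma_i)'=2\,\mathrm{Re}\,\Psi_{ii}.$$

The four terms of Eq. (20) act as follows.

1. $G_0$ rescales all the $\sigma_i$ together.
2. $G_1$ rescales $N_{13}$ and $N_{23}$ together, at fixed $|N_{23}|^2\sigma_3$.
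3. $G_2$ contributes $G_2\sigma_3e_{33}$ to $\Psi$. It changes only $\sigma_3$, at a relative rate $O(z_3)$.
4. $G_3$ changes every $N_{ij}$ and $\sigma_i$ at a relative rate $O(\epsilon)$. This holds because $D^{-1}ND$ and its inverse are bounded, and $\sigma_i/\sigma_j=O(w_i^2/w_j^2)$ for $i<j$.

Thus at any finite loop order

$$(\ln N_{12})',\ \Big(\ln\frac{N_{13}}{N_{23}}\Big)',\ \Big(\ln\frac{\sigma_1}{\sigma_2}\Big)'=O(\epsilon),\qquad\Big(\ln\frac{|N_{23}|^2\sigma_3}{\sigma_2}\Big)'=O(z_3+\lambda^8). \tag{21}$$

## IV. Properties of the Evolution of the CKM Matrix

Theorems 1–4 assume only that the masses are nonzero and distinct within each charge sector, and that $J\ne0$.

**Theorem 1.** *The one loop evolution of $M_{00},M_{10},M_{01},M_{11}$ is given exactly by Eqs. (14). Apart from the flavor blind factors $\rho_{u,d}$, it depends on the single function $h$. This function is monotonic and obeys*

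$$x_1+z_1\le\frac1c\,(\ln h)'\le x_3+z_3 .$$

*Proof:* Eqs. (14) were derived in Section III.A. By Eq. (7), $M_{12}/M_{11}$ is an average of the $z_n$ with the positive weights $z_nU_n$. By the mirror formula, $M_{21}/M_{11}$ is an average of the $x_m$. ∎

**Theorem 2.** *For any fixed masses, the four sums of Theorem 1 determine the CKM matrix locally, up to rephasing, outside a nowhere dense set of angles.*

*Proof:* The angles determine $V$, so it suffices to study the Jacobian of the four sums with respect to four independent angles. It is analytic on the convex set of positive matrices $\Phi$ with row and column sums $\pi$. We show that it is nonzero at $\Phi_{mn}=\pi/3$.

At that point the differential is $-4/3$ times the tensor product of the map $f\mapsto(\sum p_mf_m,\sum p_mx_mf_m)$, restricted to $\sum f_m=0$, with its mirror. This map is invertible if the vectors $(1/p_m)$, $(1,1,1)$ and $(x_m)$ are independent. Their determinant is

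$$\Delta_u\Big(\frac1{\omega_1}-\frac1{\omega_2}+\frac1{\omega_3}\Big),\qquad\omega_m=x_m|x_i-x_j| .$$

It is positive because $\omega_2=\omega_1+\omega_3$. ∎

**Theorem 3.** *At one loop, $\hat\alpha$ increases strictly with the energy in all three models. In the DHM and the MSSM, for every $t>0$ below the Landau pole,*

$$0<\cot\hat\alpha(0)-\cot\hat\alpha(t)<\frac{M_{10}^0}{x_3^0}+\frac{M_{01}^0}{z_3^0}. \tag{22}$$

*In the MSSM, $\hat\alpha$ also increases strictly at two loops, provided that $T_u$, $T_d$ and the charged lepton trace $T_e$ are below $25$.*

*Proof:* The first statement follows from the first of Eqs. (12), since $M_{10},M_{01}>0$.

Because $a>c$, Eqs. (14) give $M_{10}<\rho_uM_{10}^0$ for $t>0$. In the up basis $x_3'=2x_3(\gamma_u+ax_3+cB_{33})$. In the DHM and the MSSM $c>0$, so $(\rho_u/x_3)'\le-2a\rho_u$, and therefore

$$2a\int_0^t\rho_u\,d\tau<\frac1{x_3^0}.$$

Inserting these inequalities and their mirrors in the last of Eqs. (14) proves Eq. (22).

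For the MSSM at two loops, the table of Section III.B and the coefficients in the Appendix give

$$-M_{00}'=2(a_u-4\ell T_u)M_{10}+2(a_d-4\ell T_d)M_{01}+8\ell(F_u+F_d-M_{11}).$$

Use $F_{u,d}>0$ and $2M_{11}\le T_dM_{10}+T_uM_{01}$, and drop the positive gauge terms of $a_{u,d}$. Then

$$-M_{00}'\ge2\big[3-\ell(13T_u+2T_d)\big]M_{10}+2\big[3-\ell(13T_d+2T_u+3T_e)\big]M_{01}.$$

Both brackets are positive, since $18\cdot25<48\pi^2$. ∎

**Theorem 4.** *Fix a loop order and an upper bound on all the couplings. There is a constant $C$, independent of the quark masses and mixings, such that*

$$\big|(\cot\hat\alpha)'+2a(M_{10}+M_{01})\big|\le C\ell\,(M_{10}+M_{01}+F_u+F_d+W). \tag{23}$$

*Proof:* Apply Eq. (19) to each term of $\Gamma_u$ beyond one loop, and its mirror to each such term of $\Gamma_d$. Every such term carries at least one factor $\ell$, and the coefficients in Eq. (15) are bounded. The numbers $U_n,F_n,X_l,W_l$ are nonnegative, with sums $M_{10}$, $F_u$, $T_uM_{01}-M_{11}$ and $W$, respectively. ∎

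For the last theorem, let $V_h$ be the matrix that diagonalizes $ZB^0Z$ in the up basis, where $Z=\mathrm{Diag}(1,1,h)$. This is the one parameter family of CKM matrices found in Ref. [1].

**Theorem 5.** *Suppose that the hierarchy (9) holds, with bounded couplings, on a bounded interval of $t$. At any finite loop order there is a function $\tilde h(t)$ such that, up to rephasing,*

$$V_{ij}(t)=(V_{\tilde h(t)})_{ij}\,[1+O(\epsilon)]\qquad\text{for all }i,j. \tag{24}$$

*For $y_b^2=O(\lambda^4)$ the relative error is $O(\lambda^8)$, and the exponent $8$ cannot be raised.*

*Proof:* Put $\tilde h=|N_{23}^0/N_{23}|$, and rephase the third generation so that $N_{23}=N_{23}^0/\tilde h$. Conjugation by $Z$ divides $N_{13}$ and $N_{23}$ by $\tilde h$ and multiplies $\sigma_3$ by $\tilde h^2$. By Eq. (21), the logarithms of the $N_{ij}$ and of $\sigma_1/\sigma_2$ for $B(t)$ and for $ZB^0Z$ differ by $O(\epsilon)$. The logarithms of $\sigma_2/\sigma_3$ differ by $O(z_3+\lambda^8)$.

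The matrices $B/\sigma_3$ and $\sigma_1S$ are polynomials in $N_{ij}$, $N_{ij}^*$, $\sigma_1/\sigma_2$ and $\sigma_2/\sigma_3$. At the origin they equal $e_{33}$ and $e_{11}$. The third and first columns of $V$ are their eigenvectors for the largest eigenvalue, which is simple. With $V_{11},V_{33}>0$ and $\det V=1$, the matrix $V$ is therefore a convergent power series in these variables.

By covariance under diagonal phase transformations, each monomial of $V_{ij}$ contains a chain of factors $N$ or $N^*$ that connects $i$ to $j$. So each monomial is at most of the Wolfenstein order of $V_{ij}$. It follows that the derivatives of $V_{ij}$ with respect to the $\ln N_{kl}$ and their conjugates are $O(|V_{ij}|)$. The derivatives with respect to the logarithms of the two ratios $\sigma_1/\sigma_2$, $\sigma_2/\sigma_3$ are $O(\lambda^4|V_{ij}|)$. The total relative error is $O(\epsilon+\lambda^4z_3)=O(\epsilon)$.

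To show optimality, take the one loop equations with $z_3=o(\lambda^4)$. Then $(\ln|N_{12}|)'=c(x_1-x_2)+o(\lambda^8)$. Over a fixed interval of $t$, $|V_{us}|$ therefore departs from its value in $V_{\tilde h}$ by a relative amount $\asymp\lambda^8$. Another choice of the parameter cannot remove this difference. Matching $|V_{cb}|$ fixes the parameter to within $O(\lambda^8)$. The monomials of $V_{us}$ that depend on it are relatively $O(\lambda^4)$, so such a shift changes $V_{us}$ only by a relative $O(\lambda^{12})$. ∎

Higher loops do change the function $\tilde h$ itself. Theorem 5 bounds the motion of the CKM matrix away from the curve $V_h$.

## V. Evolution of the CKM Matrix

We now apply the exact results to the hierarchy (9). In this case $\Phi_{11}\asymp\lambda^2$ and $\Phi_{33}\asymp\lambda^4$, and the other angles stay away from $0$ and $\pi$. Define the positive numbers

$$Q=\cot\alpha+\cot\Phi_{23},\qquad\tilde Q=\cot\alpha+\cot\Phi_{21}.$$

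Expanding the weights in Eq. (4) gives

$$\begin{aligned}M_{00}&=\cot\alpha+\frac{z_2}{z_3}Q+\frac{z_1}{z_2}\tilde Q+O(\lambda^8),\\ M_{01}&=z_2\,[Q+O(\lambda^4)],\\ M_{11}&=x_2z_2\cot\Phi_{33}\,[1+O(\lambda^4)],\\ M_{10}&=x_2\Big[\cot\alpha+\cot\Phi_{32}+\frac{z_2}{z_3}\cot\Phi_{33}+O(\lambda^4)\Big].\end{aligned} \tag{25}$$

Thus $\hat\alpha=\alpha+O(\lambda^4)$. At leading order Eqs. (25) determine $\alpha$, $\Phi_{23}$, $\Phi_{33}$ and $\Phi_{32}$ in turn. The derivatives of the remainders with respect to $\cot\alpha$, $\cot\Phi_{23}$, $\lambda^4\cot\Phi_{33}$ and $\cot\Phi_{32}$ are small as well, so for small $\lambda$ the exceptional set of Theorem 2 is avoided.

The same expansion gives $(\ln h)'=c(y_t^2+y_b^2)[1+O(\lambda^4)]$. Our exact $h$ therefore reduces to the function of Ref. [1] when the top quark dominates.

The right hand side of Eq. (22) is approximately $Q\,m_s^2/m_b^2$. For $m_s/m_b\approx0.019$, $\alpha\approx90^\circ$ and $\Phi_{23}\approx23^\circ$ this is about $9\times10^{-4}$. In the DHM and the MSSM, one loop running from these values can thus increase $\hat\alpha$ by at most about $0.05^\circ$, for any $\tan\beta$ and up to the Landau pole.

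We next estimate the terms in Theorem 4. Eqs. (25) give $M_{10}+M_{01}\asymp\epsilon$, and Eq. (4) gives $F_u=O(\lambda^{16})$ and $F_d=O(\lambda^8z_3^2)$. The element of $K$ between the up state $i$ and the down state $j$ is $O(z_3w_iw_j)$, and $I\asymp\lambda^6z_3/(x_1z_1)$. Hence $W=O(\lambda^6z_3)$, and at any finite loop order

$$(\cot\hat\alpha)'=-2a(M_{10}+M_{01})\,[1+O(\ell)]. \tag{26}$$

So $\hat\alpha$ remains monotonic in all three models at sufficiently weak coupling. With the counting $\ell\sim\lambda^4$ of Ref. [1], the higher loop terms in Eq. (26) are $O(\lambda^{12})$ at small $\tan\beta$ and $O(\lambda^8)$ at large $\tan\beta$.

Finally we obtain the running of $\alpha$ itself. In the power series used for Theorem 5, the quantities $Q$, $\tilde Q$ and $z_1/z_2$ depend only on $N_{12}$, $N_{13}/N_{23}$ and $\sigma_1/\sigma_2$, up to a relative $O(\lambda^4)$. By Eq. (21) they are constant to that accuracy. With $\ell=O(\lambda^4)$, Eqs. (25) and (26) then give, for any $\tan\beta$ and at any finite loop order,

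$$\cot\alpha(t)-\cot\alpha(0)=-Q^0\left\{\frac{m_s^2}{m_b^2}\bigg|_0^t+2a\int_0^ty_s^2\,d\tau\right\}+O(\lambda^8). \tag{27}$$

This is the term of order $\lambda^4$ that is dropped when $\alpha$ is treated as an invariant [5,6]. As a check, at one loop the constant $a$ cancels from the braces, which become $-2c\int y_t^2(m_s/m_b)^2d\tau$. This agrees with the fact that the one loop equation for $V$ involves only $c$ [5].

## VI. Conclusions

The dependence of quark mixing on one function of energy has an exact counterpart at one loop. In the SM, the DHM and the MSSM, four weighted sums of the cotangents of the unitarity angles obey the triangular system (12), with the solution (14). The angle $\hat\alpha$ is exactly monotonic at this order, and Theorem 4 controls its evolution at every loop order. For the observed hierarchy and small $\tan\beta$, the curve of Ref. [1] is followed with a relative error $\lambda^8$. That curve therefore describes correctly the $O(\lambda^4)$ variations of the Wolfenstein parameters, which were regarded in Ref. [7] as beyond the validity of top dominance.

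We have not solved for the running masses. They are needed to convert the four sums back into $V$, and the exact $h$ is an integral over running couplings rather than a closed form. The all order statements concern each finite order of perturbation theory, and make no claim about the sum of the series.

## Appendix: Coefficients of the Renormalization Group Equations

With $T_e=\mathrm{Tr}(y_ey_e^\dagger)$, the one loop coefficients are as follows [1].

| Model | $a$ | $c$ | $\gamma_u+\mathcal G_u$ | $\gamma_d+\mathcal G_d$ |
|---|---|---|---|---|
| SM | $3/2$ | $-3/2$ | $3T_u+3T_d+T_e$ | $3T_u+3T_d+T_e$ |
| DHM | $3/2$ | $1/2$ | $3T_u$ | $3T_d+T_e$ |
| MSSM | $3$ | $1$ | $3T_u$ | $3T_d+T_e$ |

In the SM and the DHM the gauge terms are

$$\mathcal G_u=\tfrac{17}{20}g_1^2+\tfrac94g_2^2+8g_3^2,\qquad \mathcal G_d=\tfrac14g_1^2+\tfrac94g_2^2+8g_3^2,$$

and in the MSSM they are

$$\mathcal G_u=\tfrac{13}{15}g_1^2+3g_2^2+\tfrac{16}3g_3^2,\qquad \mathcal G_d=\tfrac7{15}g_1^2+3g_2^2+\tfrac{16}3g_3^2 .$$

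Through two loops the MSSM has [3,17]

$$\Gamma_u=a_uA-4\ell A^2-2\ell AB+\dots,\qquad\Gamma_d=a_dB-4\ell B^2-2\ell BA+\dots,$$

$$a_u=3+\ell\big(6g_2^2+\tfrac25g_1^2-9T_u\big),\qquad a_d=3+\ell\big(6g_2^2+\tfrac45g_1^2-9T_d-3T_e\big).$$

The omitted terms are combinations of $1,B,B^2$ in $\Gamma_u$ and of $1,A,A^2$ in $\Gamma_d$. They do not affect $M_{00}$.
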